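# An elementary proof of the rank criterion for interference alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** González, Beltrán and Santamaría proved that linear interference alignment is feasible either for every channel or for almost none, and that the rank of one linear map decides which. We give a one-page proof of their full theorem. It uses no elimination theory, dimension theory, Sard's theorem or generic smoothness. Its main tools are division of polynomials in one variable and the implicit function theorem. We also reprove their results on the number of solutions and on randomized testing, repairing a step in the analysis of the test.

## 1. The theorem

Let $\Phi$ be a finite nonempty set of links $(k,l)$. Throughout, $k$ ranges over the receivers and $l$ over the transmitters that occur in $\Phi$. Fix integers $1\le d_k\le N_k$ and $1\le d_l\le M_l$.

A *channel* is a tuple $H=(H_{kl})_{(k,l)\in\Phi}$ with $H_{kl}\in\mathbb C^{N_k\times M_l}$. A *solution* for $H$ is a tuple $(U,V)$ of matrices $U_k\in\mathbb C^{N_k\times d_k}$ and $V_l\in\mathbb C^{M_l\times d_l}$, all of full column rank, such that
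$$
U_k^TH_{kl}V_l=0\qquad\text{for all }(k,l)\in\Phi. \tag{1}
$$
The channel is *feasible* if it has a solution. Condition (1) depends only on column spans, so it defines an algebraic subset $Z(H)$ of the product of Grassmannians
$$
\mathcal S=\prod_k \mathrm{Gr}(d_k,N_k)\times\prod_l \mathrm{Gr}(d_l,M_l).
$$
Put
$$
r=\sum_{(k,l)\in\Phi}d_kd_l,\qquad s=\sum_k d_k(N_k-d_k)+\sum_l d_l(M_l-d_l)-r .
$$
Call a solution *regular* if the linear map
$$
\theta(\dot U,\dot V)=\big(\dot U_k^TH_{kl}V_l+U_k^TH_{kl}\dot V_l\big)_{(k,l)\in\Phi}
$$
is onto $\prod_{\Phi}\mathbb C^{d_k\times d_l}=\mathbb C^r$. Here $\dot U_k,\dot V_l$ range over all matrices of the same sizes as $U_k,V_l$.

**Theorem 1** (González–Beltrán–Santamaría [1]).

1. For almost every channel $H$, every solution is regular, and $Z(H)$ is either empty or a smooth complex algebraic submanifold of $\mathcal S$ of dimension $s$.
2. Either almost every channel is infeasible, or every channel is feasible.
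3. The following are equivalent:
   - (a) every channel is feasible;
   - (b) almost every channel is feasible and has only regular solutions;
   - (c) some channel has a regular solution.

This contains all of [1, Theorem 1]. There, (b) is stated within the feasible case, so we have made feasibility explicit. We do not need the hypotheses $s\ge0$ and $N_kM_l>d_kd_l$ made in [1].

In [1] each block $H_{kl}$ is nonzero and taken up to scale. This makes no difference. Rescaling blocks preserves solutions and regularity, null sets correspond by Fubini's theorem, and the channels with a zero block form a null set.

## 2. Earlier proofs and what is new

**Earlier proofs.** The proof in [1] studies the manifold of all triples $(H,U,V)$ satisfying (1). It uses Sard's theorem, the Plücker and Segre embeddings, the main theorem of elimination theory, connectedness of the complement of a subvariety, and Ehresmann's fibration theorem.

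Parts of the theorem are in the work of Bresler, Cartwright and Tse [2], who use the dimension theory of varieties, and of Razaviyayn, Lyubeznik and Luo [3], who use transcendence degree, the implicit function theorem and Chevalley's theorem. Ruan, Lau and Win [4] prove an almost-sure rank criterion through algebraic independence of the equations.

The shortest route to the full statement that I know comes from quiver representations. Equation (1) says that $H_{kl}$ maps the span of $V_l$ into $\ker U_k^T$, so solutions are subrepresentations. In that language (a)⇔(c) is Schofield's criterion [5, Theorem 3.3]. For a recent treatment that includes smoothness, see Fei [6, Theorems 2.1 and 2.6].

On that route one first shows that the triples $(H,U,V)$ form a smooth variety. One then applies two general theorems to its projection onto the channels:

- Projective elimination shows that the feasible set is algebraic, which gives the dichotomy.
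- Generic smoothness, or Sard's theorem, gives regularity.

The deduction is brief because these two theorems contain the difficulty.

**What is new.** The proof below uses neither theorem, and it does not construct the variety of triples. We discard *all* channels whose entries satisfy a nontrivial polynomial relation over $\mathbb Z$. At each remaining channel, equation (1) can be differentiated formally in any direction, and this gives regularity at once. A complex line through such a channel contains only countably many discarded points, so a path can avoid them.

As a result, we never need to show that the feasible set or the set of critical values is algebraic. Besides linear algebra and compactness, the proof quotes only two facts.

- The zero set of a nonzero polynomial has measure zero. This follows from Fubini's theorem by induction on the number of variables.
- *The implicit function theorem.* Let $f(h,x)$ be a complex polynomial map into $\mathbb C^r$, with $x\in\mathbb C^{r+s}$. Suppose that $f(h_0,0)=0$ and that $\partial_xf(h_0,0)$ is onto. Then $f(h,\cdot)$ has a zero near $0$ for every $h$ near $h_0$, and this zero is locally unique if $s=0$. The zeros of $f(h_0,\cdot)$ near $0$ form a complex submanifold of dimension $s$.

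The individual ideas are classical. Points with algebraically independent coordinates go back to van der Waerden and Weil. Lemma 2 is the usual extension of derivations [7, Ch. VIII, §5], which is also one ingredient in proofs of generic smoothness. We prove it in full. Steering a path around bad parameters is the idea behind homotopy continuation [8] and some proofs of the fundamental theorem of algebra [9]. The contribution here is that these ideas alone give the whole theorem.

Section 3 is the complete proof of Theorem 1. Section 4 treats the two companion results of [1].

## 3. Proof of Theorem 1

Let $R$ be a subring of a field $L$ of characteristic zero. In this section we only need $L=\mathbb C$. A *derivation* is an additive map $D:R\to L$ with $D(xy)=x\,Dy+y\,Dx$.

**Lemma 2.** For each $a\in L$, a derivation $D:R\to L$ extends to $R[a]$. If $a$ is a root of no nonzero polynomial over $R$, then $Da$ can be prescribed arbitrarily.

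*Proof.* Given $c\in L$, define for $f=\sum f_jT^j\in R[T]$
$$
\delta f=\sum_j (Df_j)\,a^j+c\,f'(a).
$$
Then $\delta$ is additive and $\delta(fg)=f(a)\,\delta g+g(a)\,\delta f$. So $D(f(a)):=\delta f$ defines an extension with $Da=c$, provided that $f(a)=0$ implies $\delta f=0$. If only the zero polynomial vanishes at $a$, any $c$ will do.

Otherwise, let $p\neq0$ have least degree among the polynomials vanishing at $a$. Then $p'(a)\ne0$, so we can choose $c$ with $\delta p=0$. Suppose $f(a)=0$. Division by $p$ gives $bf=pg+\rho$ in $R[T]$, where $b$ is a power of the leading coefficient of $p$ and $\deg\rho<\deg p$. Since $\rho(a)=0$, minimality forces $\rho=0$. Hence $b\,\delta f=\delta(bf)=\delta(pg)=0$, and so $\delta f=0$. ∎

Call a channel *generic* if no nonzero integer polynomial vanishes at its entries. There are countably many such polynomials, so **almost every channel is generic**.

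**Step 1. Every solution for a generic channel is regular.**

Let $(U,V)$ be a solution for a generic $H$, and let $E=(E_{kl})\in\mathbb C^r$. Since $U_k$ and $V_l$ have full column rank, there are matrices $\dot H_{kl}$ with $U_k^T\dot H_{kl}V_l=-E_{kl}$.

Start with the zero derivation on $\mathbb Z$ and extend it by Lemma 2, one element at a time. First adjoin the entries of $H$. As $H$ is generic, we may prescribe $DH=\dot H$ entrywise. Then adjoin the entries of $U$ and $V$. Applying $D$ to (1) gives
$$
(DU_k)^TH_{kl}V_l+U_k^TH_{kl}(DV_l)=-U_k^T\dot H_{kl}V_l=E_{kl}.
$$
Thus $\theta(DU,DV)=E$, and $\theta$ is onto.

**Step 2. If $H$ has a regular solution $(U,V)$, then all channels near $H$ are feasible, and near that solution $Z(H)$ is a complex submanifold of dimension $s$.**

Complete $U_k$ and $V_l$ to invertible matrices $(U_k\;U'_k)$ and $(V_l\;V'_l)$. The column spans of $U_k+U'_kX_k$ and $V_l+V'_lY_l$ give a standard chart of $\mathcal S$, with $r+s$ coordinates $(X,Y)$. In this chart the equations for a channel $\tilde H$ are
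$$
(U_k+U_k'X_k)^T\,\tilde H_{kl}\,(V_l+V_l'Y_l)=0 .
$$
Their derivative in $(X,Y)$ at $(H,0,0)$ is $(X,Y)\mapsto\theta(U'X,V'Y)$, where products are taken componentwise.

Every $(\dot U,\dot V)$ has the form $(UP+U'X,\;VQ+V'Y)$, and $\theta(UP,VQ)=0$ by (1). So this derivative has the same image as $\theta$ and is onto. The implicit function theorem gives both claims.

**Step 3. If one generic channel is feasible, then every channel is feasible.**

The set of feasible channels is closed. Indeed, solutions can be chosen with orthonormal columns, such matrices form a compact set, and (1) passes to limits.

Let $H^0$ be generic and feasible, and let $H^1$ be any channel. For $z\in\mathbb C$ put $H(z)=(1-z)H^0+zH^1$. For each nonzero integer polynomial $\varphi$, the polynomial $z\mapsto\varphi(H(z))$ is nonzero at $0$, so it has finitely many roots. Hence $H(z)$ is generic for all but countably many $z$.

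The uncountably many arcs
$$
z_\lambda(t)=t+i\lambda t(1-t),\qquad 0\le t\le1\quad(\lambda\in\mathbb R),
$$
run from $0$ to $1$ and meet only at their endpoints. So for some $\lambda$, the channel $H(z_\lambda(t))$ is generic for all $0\le t<1$.

By closedness there is a largest $t\in[0,1]$ for which this channel is feasible. If $t<1$, Steps 1 and 2 give a larger one. So $t=1$, and $H^1$ is feasible.

**Conclusion.** Part 1 holds for every generic channel by Steps 1 and 2.

If no generic channel is feasible, then almost every channel is infeasible. Otherwise every channel is feasible by Step 3. This is part 2.

In part 3, (a)⇒(b) follows from part 1, and (b)⇒(c) is trivial. If (c) holds, Step 2 gives a nonempty open set of feasible channels. This set has positive measure, so it contains a generic channel, and Step 3 gives (a). ∎

## 4. The companion results

### 4.1 The number of solutions

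Lemma 1 of [1] adds that, in the feasible case with $s=0$, the number of solutions is constant outside a proper algebraic subvariety. Step 1 also yields this smaller exceptional set. For a Gröbner basis proof of a related general root count, see [10].

**Proposition 3.** There is a nonzero integer polynomial $\Delta$, homogeneous in each block $H_{kl}$, such that every solution is regular whenever $\Delta(H)\neq0$. If $s=0$ and (a) holds, then $Z(H)$ has the same finite, positive number of points for all such $H$.

*Proof.* Treat the entries of $H$ as indeterminates. Introduce matrices of unknowns $U_k,V_l,U_k^-,V_l^-$. Let $f_1,\dots,f_q$ consist of the $r\times r$ minors of $\theta$ and the entries of
$$
U_k^TH_{kl}V_l,\qquad U_k^-U_k-I,\qquad V_l^-V_l-I .
$$
A common zero of the $f_j$ over a field is a non-regular solution together with left inverses of its matrices.

Suppose the $f_j$ generate a proper ideal of $\mathbb Q(H)[U,V,U^-,V^-]$. The quotient by a maximal ideal containing them is a field $L\supseteq\mathbb Q(H)$. Over $L$, the generic channel $H$ has a non-regular solution. This contradicts Step 1, whose proof works verbatim over $L$.

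So $1=\sum g_jf_j$ for some $g_j$. Clearing denominators gives an identity of integer polynomials $\Delta(H)=\sum G_jf_j$ with $\Delta\neq0$. Thus $\Delta$ vanishes on the set of complex channels that have a non-regular solution. That set is invariant under rescaling each block, so each multihomogeneous component of $\Delta$ also vanishes on it. Replace $\Delta$ by a nonzero component.

Now let $s=0$ and $\Delta(H)\neq0$. By Step 2 the compact set $Z(H)$ is discrete, hence finite. By the implicit function theorem its points have disjoint open neighborhoods, each containing exactly one point of $Z(\tilde H)$ for all $\tilde H$ near $H$. For $\tilde H$ close enough to $H$, no point of $Z(\tilde H)$ lies outside these neighborhoods. Otherwise compactness of $\mathcal S$ would give a point of $Z(H)$ outside them.

So $|Z(H)|$ is locally constant on $\{\Delta\ne0\}$. Any two points of this set are joined inside it by an arc as in Step 3, because $\Delta$ has finitely many zeros on the complex line through them. Hence $|Z(H)|$ is constant there, and it is positive by (a). ∎

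### 4.2 The randomized test

Assume now, as in [1], that $N_kM_l>d_kd_l$ on every link. For matrices $A_{kl}$ of size $d_k\times(M_l-d_l)$ and $B_{kl}$ of size $(N_k-d_k)\times d_l$, put
$$
\psi_{A,B}(X,Y)=\big(X_k^TB_{kl}+A_{kl}Y_l\big)_{(k,l)\in\Phi}.
$$
Let $n_{kl}$ be the total number of entries of $A_{kl}$ and $B_{kl}$, and let $n=\sum n_{kl}$. By assumption these two matrices are not both empty, so $n_{kl}\ge\min(d_k,d_l)$.

The test of [1] draws all $n$ entries independently and uniformly from
$$
\{x+iy:\ x,y\in\mathbb Z,\ 0\le x,y<8n\}.
$$
It answers "feasible" exactly when $\psi_{A,B}$ is onto. The next statement is [1, Theorem 2], with error bound $1/64$ in place of $1/4$.

**Proposition 4.** The test runs in time polynomial in $|\Phi|$ and the $d_j,M_j,N_j$. If (a) fails, it always answers "infeasible". If (a) holds, it errs with probability at most $1/64$.

We use the Schwartz–Zippel lemma [11]. It says that a nonzero polynomial of total degree at most $m$, evaluated at independent uniform elements of a finite set $\Omega$, vanishes with probability at most $m/|\Omega|$.

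*Proof.* The matrix of $\psi_{A,B}$ has polynomial size, and its entries are Gaussian integers of $O(\log n)$ bits. Exact Gaussian elimination computes its rank in polynomial time [12].

The derivative in Step 2 is $\psi_{A,B}$ with $A_{kl}=U_k^TH_{kl}V_l'$ and $B_{kl}=U_k'^{\,T}H_{kl}V_l$. Every pair $(A,B)$ arises in this way: take $(U_k\;U'_k)$ and $(V_l\;V'_l)$ to be identity matrices and
$$
H_{kl}=\begin{pmatrix}0&A_{kl}\\B_{kl}&0\end{pmatrix}.
$$
By Theorem 1, (a) therefore holds if and only if some $\psi_{A,B}$ is onto. It remains to bound the error when (a) holds.

We first remove repeated blocks. Suppose a receiver has $d_k>n$. Then every $A_{kl}$ is empty, since it has $d_k$ rows and at most $n$ entries. The components of $\psi_{A,B}$ at $k$ thus involve only $X_k$, which occurs nowhere else. They form a direct sum of $d_k$ copies of one map, one for each column of $X_k$. Keeping a single copy does not affect surjectivity, for any $(A,B)$.

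Do this for each such receiver, and likewise for each transmitter with $d_l>n$. No link is affected twice, because $A_{kl}$ and $B_{kl}$ are not both empty.

In the resulting matrix, link $(k,l)$ contributes $e_ke_l$ rows, where $e_j=d_j$ if $d_j\le n$ and $e_j=1$ otherwise. We have $\max(e_k,e_l)\le n$ and $\min(e_k,e_l)\le n_{kl}$, so there are at most $n^2$ rows in all. The entries are linear in $(A,B)$.

If (a) holds, some minor using all the rows is therefore a nonzero polynomial of degree at most $n^2$. The test errs only if this minor vanishes, which has probability at most $n^2/(8n)^2=1/64$. ∎

**Remark.** The analysis in [1] relies on its Lemma 6. That lemma says that a real line parallel to a coordinate axis meets the set where $\psi_{A,B}$ is not onto in at most one connected component. This can fail.

Take three fully connected users with $M_j=N_j=4$ and $d_j=2$, so that $\psi_{A,B}$ is square. Put $A_{12}=\operatorname{diag}(x,0)$ and $B_{12}=\operatorname{diag}(\tfrac14,\tfrac12)$. On the other five links put $A_{kl}=B_{kl}=\tfrac12I$. On the kernel, those five links force all $X_k^T$ and all $-Y_l$ to equal one matrix $W$. The remaining equation $WB_{12}=A_{12}W$ has a nonzero solution exactly when $x\in\{\tfrac14,\tfrac12\}$, which gives two components.

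Proposition 4 shows that Theorem 2 of [1] nevertheless holds as stated.

## References

1. Ó. González, C. Beltrán and I. Santamaría, A feasibility test for linear interference alignment in MIMO channels with constant coefficients, *IEEE Trans. Inf. Theory* 60 (2014). arXiv:1202.0186.
2. G. Bresler, D. Cartwright and D. Tse, Feasibility of interference alignment for the MIMO interference channel, *IEEE Trans. Inf. Theory* 60 (2014). arXiv:1303.5678; see also arXiv:1104.0888.
3. M. Razaviyayn, G. Lyubeznik and Z.-Q. Luo, On the degrees of freedom achievable through interference alignment in a MIMO interference channel, *IEEE Trans. Signal Process.* 60 (2012). arXiv:1104.0992.
4. L. Ruan, V. K. N. Lau and M. Z. Win, The feasibility conditions for interference alignment in MIMO networks, *IEEE Trans. Signal Process.* 61 (2013), arXiv:1211.3484; and Generalized interference alignment, Part I: Theoretical framework, arXiv:1503.06358.
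5. A. Schofield, General representations of quivers, *Proc. London Math. Soc.* (3) 65 (1992), 46–64.
6. J. Fei, Flag varieties of general quiver representations: characteristic classes and semi-invariants, arXiv:2607.12458 (2026).
7. S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.
8. A. P. Morgan and A. J. Sommese, Coefficient-parameter polynomial continuation, *Appl. Math. Comput.* 29 (1989), 123–160.
9. A. Sen, Fundamental theorem of algebra, yet another proof, *Amer. Math. Monthly* 107 (2000), 842–843.
10. V. Borovik and P. Breiding, A short proof for the parameter continuation theorem, arXiv:2302.14697.
11. J. T. Schwartz, Fast probabilistic algorithms for verification of polynomial identities, *J. ACM* 27 (1980), 701–717; R. Zippel, Probabilistic algorithms for sparse polynomials, *EUROSAM* 1979, 216–226.
12. J. Edmonds, Systems of distinct representatives and linear algebra, *J. Res. Nat. Bur. Standards* 71B (1967), 241–245.
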